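# Thread/State correspondence for all regions: the coupled qubit threads model of holographic gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a qubit threads model that obeys the Ryu–Takayanagi (RT) formula for disconnected as well as connected regions, without a large bond dimension. Each thread carries one qubit, and each crossing of two threads carries one CNOT gate whose direction is set by a fair coin. For every thread configuration on a disc, the entropy of an interval equals its RT value exactly. For $k$ intervals the mean deficit is $O(k)$ bits, independently of the geometry, the cutoff and Newton's constant, and for two intervals it is at most two bits. No state of the same qubits can improve on this order in general. Away from RT transitions the deficit vanishes with probability exponentially close to one. The results follow from an exact Pfaffian formula, and they extend to the states of all convex bulk surfaces.

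## I. Introduction

The holographic principle [1] and the RT formula [2] tie the geometry of a bulk time slice to the entanglement of a boundary state. Tensor networks [3–5] provide toy states with this property, and the surface/state (SS) correspondence [6] proposes that convex bulk surfaces carry states too. Bit threads [7] give a complementary picture, in which entropy counts curves through the bulk.

Lin and Jin [8] joined these ideas by placing each thread in a superposition of two colors, with thread numbers fixed by conditional mutual information [9,10]. Their boundary state is a product of Bell pairs. It gives the entropies of connected regions and the SS states of a family of non-intersecting RT surfaces. For two disjoint intervals its entropy is wrong at order $1/G_N$, and general bulk surfaces were left open.

Several works have addressed these limitations. Lin [11] proposed entangling threads where they cross, and posed the problem of doing so for arbitrarily fine divisions of the boundary. Lin and Zhang [12] used perfect tensors for a configuration with MERA structure, and Lin [13] interpreted geodesic threads as circuit wires. Wen, Xu and Zhong [14] built tensor networks on geodesic threads, which have since been extended to bulk subregions, black holes and replica geometries [15–17]. Their factorized and perfect-tensor models treat connected regions. Generic disconnected regions are handled by random tensors at large bond dimension. In that approach [5], the bond dimension needed to control the error grows with the size of the network.

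In this paper we show that bond dimension two is enough for every thread configuration on a disc. We change the rules of [8] by one gate per crossing and prove the RT formula for all regions, with an error that does not grow with the network. We also prove that the order of this error is optimal.

The method is related to the domain-wall description of random circuits [18], and to the Pfaffian formulas for planar Ising models [19] and branching-coalescing walks [20]. The closest precedent is the work of Suzuki et al. [21], who found a condition under which the second moment of a random circuit is free-fermionic. For dual-unitary gates on $q$-level systems their condition requires entangling power $1-q^{-2}$. For qubits this exceeds the maximum $2/3$. We avoid this obstruction by averaging the $X$-type and $Z$-type stabilizers separately.

Entropies are in bits, $\log=\log_2$, and $\ell_0=4G_N\ln2$.

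## II. Prescription: thread/state correspondence with crossings

A *thread configuration* consists of $n$ simple arcs in a closed disc $D$, with $2n$ distinct ends on $\partial D$. Two threads meet at most once, in a transverse crossing, and no three meet at a point. The crossings cut the threads into *segments*. For boundary points $x,y$ that are not thread ends, let $d(x,y)$ be the number of threads separating them.

A *region* $A$ is a union of $k$ disjoint boundary intervals, with endpoints $x_1,\dots,x_{2k}$ in cyclic order. We identify it with the set of $|A|$ thread ends it contains. For a pairing $\pi$ of the endpoints, define

$$
\ell(\pi)=\sum_{\{i,j\}\in\pi}d(x_i,x_j),\qquad \mu(A)=\min_\pi\ell(\pi). \tag{1}
$$

This is the RT formula on a disc, with $d$ in the role of geodesic length divided by $\ell_0$. It is also the minimal cut of the network (Lemma A2).

The data of [8] fit this setting. Divide the boundary into elementary regions $A_1,\dots,A_N$, let $\tilde A$ lie between $A_i$ and $A_j$, and put

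$$
F_{ij}=\tfrac12\left[S_{\rm RT}(A_i\tilde A)+S_{\rm RT}(\tilde AA_j)-S_{\rm RT}(\tilde A)-S_{\rm RT}(A_i\tilde AA_j)\right]. \tag{2}
$$

These fluxes are nonnegative by strong subadditivity. The RT entropy of an interval is the sum of $F_{ij}$ over the pairs with exactly one member in it [9]. If the fluxes are integers, as they are taken to be in [8], draw $F_{ij}$ generic straight chords from $A_i$ to $A_j$. Then $\mu(A)=S_{\rm RT}(A)$ for every union of elementary regions. We do not impose a bit-thread density bound on these chords. Non-integer fluxes are treated in Sec. V.

The prescription is as follows.

**(1)** Each segment is red (0) or blue (1).

**(2)** At each crossing an independent fair coin names one thread the *control* and the other the *target*. A coloring is *admissible* if, at every crossing, the control keeps its color and the target changes color exactly when the control is blue.

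**(3)** For a given outcome $\omega$ of the coins, let $\mathcal C(\omega)\subset\mathbb F_2^{2n}$ be the set of boundary values of admissible colorings. The state is

$$
|\Psi_\omega\rangle=2^{-n/2}\sum_{w\in\mathcal C(\omega)}|w\rangle . \tag{3}
$$

Rule (2) is a CNOT gate, and it does not depend on the direction in which either thread is traversed. If instead colors never change, (3) is the boundary state of [8].

Appendix A shows that $\mathcal C(\omega)$ is a linear code of dimension $n$. Its dual code is $\mathcal C(\bar\omega)$, where $\bar\omega$ has every coin reversed. Thus (3) is stabilized by $X^w$ for $w\in\mathcal C(\omega)$ and by $Z^w$ for $w\in\mathcal C(\bar\omega)$. Let $\mathcal C_A$ be the subspace of codewords vanishing outside $A$. The reduced state $\rho_A$ is $2^{-|A|}$ times the sum of the stabilizers supported in $A$ [22]. It is therefore proportional to a projector, and

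$$
S(A)=|A|-\dim\mathcal C_A(\omega)-\dim\mathcal C_A(\bar\omega). \tag{4}
$$

## III. Holographic coupled qubit threads model

Define the *deficit* $\Delta$ and an auxiliary quantity $\delta$ by

$$
\Delta=\mu(A)-S(A),\qquad \delta(\omega)=\dim\mathcal C_A(\omega)-\tfrac12\big(|A|-\mu(A)\big).
$$

By (4),

$$
\Delta=\delta(\omega)+\delta(\bar\omega). \tag{5}
$$

**Theorem 1 (Pfaffian formula).** *For every configuration and every region, $\delta$ is a nonnegative integer, and*

$$
\mathbb E\,2^{\delta}=\sum_\pi(-1)^{{\rm cr}(\pi)}\,2^{-[\ell(\pi)-\mu(A)]/2}. \tag{6}
$$

*Here $\mathbb E$ averages over the coins, and ${\rm cr}(\pi)$ is the number of crossings of the pairing $\pi$.*

The proof is in Appendices A and B. The right side depends only on where the threads end, and not on their trajectories. Whatever the size of the network, it has only $(2k-1)!!$ terms.

**Theorem 2 (RT formula for all regions).** *There is an absolute constant $\kappa$ such that the following hold for every configuration. Let $A$ consist of $k$ intervals, and put*

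$$
B_k=\min\left\{\tfrac12\big[(2k-1)!!+1\big],\;2^{\kappa k}\right\}.
$$

*(a) For every $\omega$ we have $\Delta\ge0$, and $\Delta=0$ if $k=1$.*

*(b) For all $u\geq0$,*

$$
\mathbb E\,\Delta\le2\log B_k\le 2\kappa k,\qquad \Pr[\Delta\ge2\log B_k+u]\le2^{-u/2}. \tag{7}
$$

*In particular, the mean deficit is at most 2 bits for two intervals and at most 6 bits for three.*

*(c) If the shortest pairing is shorter than every other by at least $g>0$, then*

$$
\Pr[S(A)\ne\mu(A)]\le2\,(2k-1)!!\;2^{-g/2}. \tag{8}
$$

*(d) For at least half of all $\omega$, the bound $\Delta=O(k\log(en/k))$ holds simultaneously for all regions with $k\le n$ intervals. The implied constant is absolute.*

*Proof.* (a) Nonnegativity follows from (5). For $k=1$, (6) gives $\mathbb E2^\delta=1$. Since $\delta\ge0$ and every $\omega$ has positive probability, $\delta$ vanishes identically.

(b) The signs in (6) sum to the Pfaffian with all upper entries equal to 1, which is 1. So $\frac12[(2k-1)!!+1]$ of the terms are positive, and each is at most 1. Appendix C bounds the same sum by $2^{\kappa k}$. Since $\omega$ and $\bar\omega$ have the same distribution,

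$$
\mathbb E\,2^{\Delta/2}\le\tfrac12\,\mathbb E\big[2^{\delta(\omega)}+2^{\delta(\bar\omega)}\big]\le B_k .
$$

Jensen's and Markov's inequalities give (7).

(c) We have $\Pr[\delta\ge1]\le\mathbb E2^\delta-1\le(2k-1)!!\,2^{-g/2}$. Apply this to both terms of (5).

(d) At most $R_k=2(en/k)^{2k}$ sets of ends form exactly $k$ intervals, since their number is $2\binom{2n}{2k}$. Take $u=2\log(2^{k+1}R_k)$ in (7). The total failure probability is at most $\sum_{k\ge1}2^{-k-1}=1/2$. ∎

The error linear in $k$ is unavoidable with qubits.

**Theorem 3 (optimality).** *For every $k\ge2$ there are a configuration and a region $A$ of $k$ intervals with the following property. Every pure state of the $2n$ boundary qubits with $S(I)=\mu(I)$ for all intervals $I$ has $S(A)\le\mu(A)-(k-1)$.*

The proof, in Appendix D, is not restricted to stabilizer states.

## IV. Relation with holographic tensor network models

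The state (3) is a planar tensor network of bond dimension two, so parts of the network define states as well. Call a closed disc $K\subset D$ *thread-convex* if each thread meets it in one arc or not at all, and $\partial K$ is transverse to the threads and avoids the crossings. The arcs inside $K$ form a thread configuration. With the same coins, they define a state $|\Psi_K\rangle$ on $\partial K$.

**Proposition 4 (SS states).** *Theorems 1 and 2 hold for regions of $\partial K$. In addition, for every $\omega$:*

*(a) An arc of $\partial K$ that meets each thread at most once is maximally mixed.*

*(b) If $K\subset K'$ are thread-convex, then $|\Psi_{K'}\rangle=V|\Psi_K\rangle$ for an isometry $V$. It consists of one Bell pair for each thread that meets $K'$ but misses $K$, and one CNOT for each crossing in $K'\setminus K$. It acts trivially on the qubits of $\partial K\cap\partial K'$.*

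*Proof.* The first sentence holds because $K$ carries a thread configuration. In (a), $\mu$ equals the number of qubits on the arc, so Theorem 2(a) applies. Part (b) follows from Lemma A1 and the description of its two moves. Threads through the common boundary have no crossing between $\partial K$ and $\partial K'$, so no gate touches their qubits. ∎

Closed convex surfaces are therefore pure and geodesic segments are maximally mixed. These are the two SS rules used in [8]. They now hold for all such surfaces at once, including intersecting ones, in a single network that also obeys the RT formula for disconnected regions.

## V. Relation with kinematic space

The fluxes (2) define a measure on kinematic space [10], and a thread configuration is a sample of points from it. In the AdS$_3$ vacuum with equal elementary regions, $F_{ij}$ is of order $c/(j-i)^2$ for $1\ll j-i\ll N$, where $c$ is the central charge. For a fine division at fixed $c$, most fluxes are thus far below one bit. The following two corollaries cover this regime.

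**Corollary 5 (one state for all boundary regions).** *Take any Riemannian metric on the disc and any division of its boundary into elementary regions. Let $\bar n=\sum_{i<j}F_{ij}$ and $n=\max\{2,\lceil\bar n\rceil\}$. There is a state (3) on $2n$ qubits such that*

$$
|S(A)-S_{\rm RT}(A)|=O\big(k\log^{3/2}n\big) \tag{9}
$$

*for every union $A$ of elementary regions, where $k$ is its number of intervals. The implied constant is absolute.*

*Proof.* We use a theorem of Aistleitner, Bilyk and Nikolov [23]. For every Borel probability measure $\nu$ on $[0,1]^2$ and every $n\ge2$, there are $n$ points such that each axis-parallel rectangle $R$ contains $n\nu(R)+O(\log^{3/2}n)$ of them, with an absolute constant.

Divide the square into $N\times N$ cells, and spread mass $F_{ij}/\bar n$ uniformly over cell $(i,j)$ for $i<j$. For each point of the theorem lying in a cell $(i,j)$, draw a generic chord from $A_i$ to $A_j$. The cells with exactly one index in a given interval $I$ form at most four rectangles. Hence

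$$
\mu(I)=(n/\bar n)\,S_{\rm RT}(I)+O(\log^{3/2}n).
$$

Since $S_{\rm RT}(I)\le\bar n$, replacing $n/\bar n$ by 1 costs at most 2. By (1), $\mu(A)=S_{\rm RT}(A)+O(k\log^{3/2}n)$. Now choose $\omega$ by Theorem 2(d). ∎

For bulk surfaces, suppose that the disc is *simple*: its boundary is strictly convex, it has no conjugate points, and any two points are joined by a unique geodesic. A cutoff slice of global AdS$_3$ is an example, as is any nonpositively curved disc with strictly convex boundary. Draw the threads as a Poisson process of geodesics with the Liouville measure. By Crofton's formula, the intensity can be normalized so that a geodesic segment of length $L$ is crossed $L/\ell_0$ times on average.

**Corollary 6 (convex bulk surfaces).** *Fix a geodesically convex disc $K$ with piecewise smooth boundary, and a union $\Sigma$ of $k$ arcs of $\partial K$ with RT surface $\gamma_\Sigma$. Averaging over threads and coins, as $G_N\to0$,*

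$$
\mathbb E\,S(\Sigma)=\frac{{\rm Length}(\gamma_\Sigma)}{\ell_0}+O\big(G_N^{-1/2}\big). \tag{10}
$$

*Suppose that the shortest geodesic pairing of the endpoints is unique. Then for some $\eta>0$, $S(\Sigma)$ equals the number of thread crossings of $\gamma_\Sigma$ with probability $1-O(e^{-\eta/G_N})$, and the error in (10) is $O(e^{-\eta/G_N})$.*

*Proof.* Two geodesics meet at most once. So, almost surely, the threads form a configuration and $K$ is thread-convex. Each $d(x_i,x_j)$ counts the threads crossing the geodesic from $x_i$ to $x_j$. It is a Poisson variable with mean ${\rm dist}(x_i,x_j)/\ell_0$ and standard deviation $O(G_N^{-1/2})$. Equations (1) and (7) give (10).

Now let the shortest geodesic pairing $\pi_*$ be unique. By the Poisson tail bound, $\pi_*$ also minimizes $\ell$ with a gap of order $1/G_N$, except with exponentially small probability. Then (8) shows that $S(\Sigma)=\ell(\pi_*)$, except with exponentially small probability. Since $0\le S(\Sigma)\le\ell(\pi_*)$ always,

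$$
0\le\mathbb E[\ell(\pi_*)-S(\Sigma)]\le\big(\mathbb E\,\ell(\pi_*)^2\big)^{1/2}\Pr[S(\Sigma)\ne\ell(\pi_*)]^{1/2}.
$$

The right side is exponentially small, and $\mathbb E\,\ell(\pi_*)={\rm Length}(\gamma_\Sigma)/\ell_0$. ∎

## VI. Relation with the connectivity of spacetime

The connectivity of an entanglement wedge shows what the gates add. Take four elementary regions and $A=A_1\cup A_3$. Write $a=F_{13}$, $b=F_{24}$ and $f=F_{12}+F_{23}+F_{34}+F_{14}$. The three pairings have lengths $f+2a$, $f+2b$ and $f+2a+2b$, so (6) becomes

$$
\mathbb E\,2^\delta=1+2^{-|a-b|}-2^{-\max(a,b)}. \tag{11}
$$

As a check, take $a=b=1$ and $f=0$. The space $\mathcal C_A$ contains a nonzero word exactly when the thread from $A_1$ to $A_3$ is the target. The average is therefore $3/2$, as (11) predicts.

The Bell-pair state has mutual information $I(A_1:A_3)=2a$, even when the wedge is disconnected. The coupled threads give

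$$
I(A_1:A_3)=2\max(a-b,0)+\Delta,\qquad \mathbb E\,\Delta\le2\log\big(1+2^{-|a-b|}\big). \tag{12}
$$

Suppose threads between $A_1$ and $A_3$ are removed one at a time, in the spirit of [24]. The mutual information then switches off at $a=b$, where the wedge disconnects, although $b$ threads still join the two regions. The transition is rounded over a window of only a few threads.

## VII. Discussions

One CNOT per crossing turns the qubit threads model into a state with RT entropies for all regions and all convex surfaces. The mean error per interval is of order $G_N^0$, the order of bulk quantum corrections. Unlike the random tensor estimates, the bound is uniform in the size of the network.

The result has three limitations. First, the proof uses a two-dimensional slice with the topology of a disc. It does not cover higher dimensions, which are treated at large bond dimension in [14,15], or slices with a closed horizon. Second, each state (3) has a flat entanglement spectrum, so it does not reproduce the Rényi entropies of a CFT. Third, the constant $\kappa$ from Appendix C is large, and for small $k$ the explicit factorial bound is the useful one. It would be interesting to find the sharp constant, and an analogue of (6) on surfaces of other topologies.

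## Appendix A: Growing the network

There are two elementary ways to enlarge a thread-convex disc.

- A *cap move* takes in a short piece of a new thread, creating two adjacent ends.
- A *cross move* takes in a crossing of the two threads that leave through two adjacent ends.

The next lemma is a version of the boundary-triangle argument for medial graphs [25].

**Lemma A1.** *If $K\subset K'$ are thread-convex, then $K$ can be enlarged to $K'$ through thread-convex discs by cap moves, cross moves, and deformations that do not change the configuration inside.*

*Proof.* Shrink $K$ slightly so that it lies in the interior of $K'$, and consider only the threads in $K'$. Each thread meeting $K$ has two *rays* running from $\partial K$ to $\partial K'$.

If a thread missing $K$ can be reached from $K$ without crossing any thread, extend $K$ along such a path. This is a cap move.

Otherwise, suppose some ray $\alpha$ has a crossing. Its first crossing $v$ is with another ray $\beta$, since the previous case is excluded. The initial parts of $\alpha$ and $\beta$ up to $v$, together with an arc of $\partial K$, bound a triangle outside $K$. Among all triangles obtained this way, choose one that is minimal under inclusion.

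Suppose that $\beta$ has a crossing before $v$, and take the first one. The other thread through it enters the triangle. It cannot leave through the $\alpha$ side, which has no crossings, and it cannot meet $\beta$ again. So it reaches the base of the triangle on $\partial K$. This produces a smaller triangle, a contradiction.

Both sides are therefore free of crossings before $v$. No thread meets the interior of the triangle, since it would have no way to reach $\partial K'$. Absorbing the triangle and a neighborhood of $v$ is a cross move.

If neither case occurs, no ray has a crossing. Every sector between rays then touches $K$, so no thread misses $K$, and $K$ deforms to $K'$. Each move reduces the number of crossings outside $K$ plus the number of threads missing $K$, so the process ends. ∎

Starting from an empty disc, these moves build every configuration. A cap move replaces $\mathcal C$ by $\mathcal C\oplus\{00,11\}$, which adds a Bell pair. A cross move applies a CNOT to two adjacent ends and exchanges their positions.

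By induction, an admissible coloring is determined by its boundary values, and $\dim\mathcal C=n$. The code $\{00,11\}$ is self-dual, and the inverse transpose of a CNOT is the reversed CNOT. Hence $\mathcal C(\omega)^\perp=\mathcal C(\bar\omega)$.

We also need the effect of a cross move on distances. A *gap* is a boundary arc between consecutive ends. Let the move act on adjacent ends $u,v$, with cyclic order $l,u,m,v,r$, where $l,m,r$ are gaps. Primes denote quantities after the move. Distances between points outside $m$ do not change. For $y$ outside $m$, write

$$
d(l,y)=d(m,y)+\epsilon_1,\qquad d(r,y)=d(m,y)+\epsilon_2,\qquad \epsilon_1,\epsilon_2=\pm1 .
$$

The threads at $u$ and $v$ are disjoint before the move, and $m$ lies between them. They cannot both separate $m$ from $y$, so at least one of $\epsilon_1,\epsilon_2$ is $+1$. After the move, $m$ lies on the other side of both threads. Thus

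$$
d'(m,y)=d(m,y)+\epsilon_1+\epsilon_2=1+\min\{d(l,y),d(r,y)\}. \tag{A1}
$$

Regard the configuration as a graph whose vertices are the crossings and ends, and whose edges are the segments.

**Lemma A2.** *Any two boundary points $x,y$ are joined by a curve that avoids the vertices and crosses exactly $d(x,y)$ segments. The minimal number of edges separating $A$ from its complement $\bar A$ is $\mu(A)$.*

*Proof.* The first claim is preserved by cap moves. It is preserved by cross moves by (A1), since the new face at $m$ is adjacent to the faces at $l$ and $r$.

Draw such curves for a shortest pairing. A path from $A$ to $\bar A$ has an odd number of the $x_i$ on each side, so it meets one of the curves. The at most $\mu(A)$ edges they cross therefore form a cut.

Conversely, take a cut separating a vertex set $U$ from the rest, where the ends in $U$ are exactly those of $A$. Around each face, the number of cut edges plus the number of points $x_i$ is even. We can therefore draw curves through the cut edges, using each once, that pair up the $x_i$, possibly with additional closed loops. A curve from $x$ to $y$ crosses at least $d(x,y)$ edges, so the cut has at least $\mu(A)$ edges. ∎

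**Lemma A3.** *For every $\omega$, $\delta$ is a nonnegative integer.*

*Proof.* Let $U$ be the $A$ side of a minimal cut. Suppose it contains $h$ crossings and $e$ internal edges. Counting half-edges gives $2e+\mu=|A|+4h$.

Consider colorings that are red outside these $e$ edges. Admissibility imposes at most $2h$ linear equations on them. The solutions have boundary values in $\mathcal C_A$, and distinct solutions have distinct boundary values. Hence $\dim\mathcal C_A\ge e-2h=(|A|-\mu)/2$, and the right side is an integer. ∎

## Appendix B: Proof of the Pfaffian formula

Put $t=2^{-1/2}$ and define

$$
Z(A)=t^{|A|}\,\mathbb E\,|\mathcal C_A|,\qquad 
P=\sum_\pi(-1)^{{\rm cr}(\pi)}t^{\ell(\pi)}={\rm Pf}\,M .
$$

Here $M$ is antisymmetric, with $M_{ij}=t^{d(x_i,x_j)}$ for $i<j$. When there are no endpoints, $P=1$. Equation (6) is equivalent to $Z(A)=P$.

The quantity $P$ is invariant under cyclic relabeling and is linear in the entries involving any one endpoint. Two consecutive endpoints in the same gap can be deleted without changing $P$. Indeed, subtracting one row and column from the other leaves a row whose only nonzero entry is the 1 joining the two points. So we may assume that a given gap contains at most one endpoint.

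We use induction on the moves of Lemma A1, for all regions at once. With no threads, $Z=P=1$.

*Cap move.* If $A$ contains both new ends, $|\mathcal C_A|$ doubles and $t^{|A|}$ halves. If it contains neither, nothing changes. In both cases $Z$ and $P$ are unchanged.

If $A$ contains exactly one new end, $|\mathcal C_A|$ is unchanged, so $Z$ gains a factor $t$. One endpoint lies in the new gap, and all its distances increase by 1. So $P$ gains the same factor.

*Cross move.* If $A$ contains both of $u,v$ or neither, the move does not change $|\mathcal C_A|$. No endpoint lies in $m$, so $P$ is unchanged too.

Otherwise, by symmetry, take $A=B\cup\{u\}$ with $u,v\notin B$. Let $n_{ab}$ be the expected number of old codewords that vanish outside $B\cup\{u,v\}$ and have $(w_u,w_v)=(a,b)$.

The new value at $v$ is the color of the thread that previously ended at $u$. It is $w_u$ if that thread is the control, and $w_u+w_v$ if it is the target. The new coin is independent of the old ones, so

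$$
\mathbb E|\mathcal C'_A|=n_{00}+\tfrac12(n_{01}+n_{11})
=\mathbb E|\mathcal C_B|+\tfrac12\,\mathbb E|\mathcal C_{B\cup\{u,v\}}|-\tfrac12\,\mathbb E|\mathcal C_A| .
$$

Multiplying by $t^{|A|}$ and using $t^2=\frac12$ gives

$$
Z'(A)=t\,Z(B)+t\,Z(B\cup\{u,v\})-t^2Z(A). \tag{B1}
$$

Exactly one endpoint of $A$ lies in $m$. The three regions on the right of (B1) arise by placing this endpoint in $l$, $r$ and $m$ respectively, without changing the cyclic order. By the induction hypothesis and linearity, it suffices to show that for $y$ outside $m$,

$$
t^{d'(m,y)}=t\cdot t^{d(l,y)}+t\cdot t^{d(r,y)}-t^2\,t^{d(m,y)} .
$$

By (A1), this is equivalent to

$$
(t^{\epsilon_1}-t)(t^{\epsilon_2}-t)=0,
$$

which holds because one of $\epsilon_1,\epsilon_2$ equals $+1$. Together with Lemma A3, this proves Theorem 1. ∎

## Appendix C: A bound linear in the number of intervals

We prove that $t^{-\mu}P\le2^{\kappa k}$ for an absolute constant $\kappa$. Write $p=2k$.

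**Step 1: a noncrossing maximal flow.** By Lemma A2 and Menger's theorem, there are $\mu$ edge-disjoint paths from $A$ to $\bar A$. Call them *flow lines*.

If the ends of two flow lines interleave on the boundary, the lines share a vertex, and we exchange their tails there. With the ends placed on a round circle, this strictly decreases the total Euclidean length of the corresponding chords. After finitely many exchanges, no two flow lines interleave.

Let $f_{ij}$ be the number of flow lines whose ends separate $x_i$ from $x_j$. Each of them uses a different edge crossed by the curve of Lemma A2. Therefore the *slack*

$$
\sigma_{ij}=d(x_i,x_j)-f_{ij}
$$

is a nonnegative integer.

**Step 2: removing the leading factor.** Assign a complex variable $z_\lambda$ to each flow line, and define an antisymmetric matrix by

$$
M(z)_{ij}=t^{\sigma_{ij}}\prod_{\lambda\text{ separating }x_i,x_j}z_\lambda\qquad(i<j).
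$$

Setting every $z_\lambda=t$ recovers $M$. Each flow line has an odd number of endpoints on either side, so it separates some pair of every pairing. Hence the polynomial ${\rm Pf}\,M(z)$ is divisible by $\prod_\lambda z_\lambda$. The maximum modulus principle, applied to the quotient, gives

$$
t^{-\mu}P\le\max_{|z_\lambda|=1}|{\rm Pf}\,M(z)| . \tag{C1}
$$

Fix such a $z$, so that $|M(z)_{ij}|=t^{\sigma_{ij}}$.

**Step 3: rank-one blocks.** At level $j\ge0$, divide $\{1,\dots,p\}$ dyadically into $m_j=\lceil p/2^j\rceil$ consecutive groups of size at most $2^j$. Let $L$ be the first level with a single group. The *span* of a group is the boundary arc from its first point to its last.

A *block* is a pair of groups $I<J$ of the same level. Its *parent* is the pair of groups containing them at the next level, provided these are distinct. The *slack* of a block is the least slack of its entries. A block is *marked* if some thread or flow line joins the span of $I$ to the span of $J$.

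On an unmarked block, $M(z)$ has rank one. Indeed, each thread or flow line misses one of the two spans, so its factor depends only on the row or only on the column.

Level-zero blocks are unmarked, and so are sub-blocks of unmarked blocks. The maximal unmarked blocks therefore partition the upper triangle of $M(z)$. At level $j$, at most $m_{j+1}$ of them have no parent. Each of the others has a marked parent, and a parent contains at most four of them.

**Step 4: counting marked blocks.** We claim that at most $(4s+8)m_j$ marked blocks of level $j$ have slack at most $s$.

View these blocks as chords of a convex $m_j$-gon. Capoyleas and Pach [26] proved that a set of chords of a convex $m$-gon with no $r+1$ pairwise crossing members has at most $2rm$ members. So it suffices to exclude $r=2s+5$ such blocks in the order

$$
I_1<\dots<I_r<J_1<\dots<J_r .
$$

Suppose they exist, and choose an entry $(i_a,j_a)$ of slack at most $s$ in each block. For $a<b$, let $T_{ab}$ and $\Lambda_{ab}$ count the threads and flow lines joining the arc $(x_{i_a},x_{i_b})$ to the arc $(x_{j_a},x_{j_b})$. Checking the contribution of a single chord gives

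$$
\sigma_{i_aj_a}+\sigma_{i_bj_b}-\sigma_{i_aj_b}-\sigma_{i_bj_a}=2(T_{ab}-\Lambda_{ab}).
$$

Since slacks are nonnegative, $T_{ab}-\Lambda_{ab}\le s$.

Put $h=s+3$. A flow line counted by $\Lambda_{1h}$ would interleave with one counted by $\Lambda_{hr}$. So $\Lambda_{ab}=0$ for $(a,b)=(1,h)$ or for $(a,b)=(h,r)$. For that choice, the $s+1$ blocks strictly between $a$ and $b$ are marked by threads. These threads are distinct, because the spans are disjoint. Thus $T_{ab}\ge s+1$, a contradiction.

**Step 5: the determinant.** Let $Q$ run over the rank-one matrices supported on the maximal unmarked blocks. Then $M(z)=\sum_Q(Q-Q^T)$.

Write each of these rank-one terms as a product of a column and a row, both of norm $\|Q\|^{1/2}$. This factors $M(z)$ into two rectangular matrices. The Cauchy–Binet formula and Hadamard's inequality give

$$
|\det M(z)|\le\prod_Q(1+\|Q\|)^2 .
$$

A level-$j$ block has $\|Q\|\le2^j$. If its parent has slack $s$, then $\|Q\|\le2^jt^s$. Using $\ln(1+y)\le\sqrt y$ and Steps 3 and 4, we obtain

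$$
\ln|{\rm Pf}\,M(z)|\le\sum_{j=0}^{L-1}2^{j/2}\,m_{j+1}\Big[1+4\sum_{s\ge0}(4s+8)\,2^{-s/4}\Big].
$$

The bracket is a finite constant. For $j<L$ we have $2^j<p$, so $m_{j+1}\le2p/2^j$. The right side is thus at most an absolute constant times $p$. With (C1), this proves the bound. ∎

## Appendix D: Proof of Theorem 3

First take a single *cross*, made of two threads with ends $1,3$ and $2,4$. Correct interval entropies require $S(12)=S(23)=2$. The four-qubit state is then the Choi state of a dual-unitary gate.

By the classification of Bertini, Kos and Prosen [27], every two-qubit dual-unitary gate equals ${\rm SWAP}\cdot e^{iJZ\otimes Z}$ for some real $J$, up to single-qubit unitaries. The Schmidt rank across $13|24$ is the operator Schmidt rank of $\cos J+i\sin J\,Z\otimes Z$, which is at most 2. So $S(13)\le1$, whereas $\mu(13)=2$. This proves the case $k=2$ with $A=\{1,3\}$.

To add an interval, choose a gap between an end in $A$ and an end in $\bar A$. Insert a small cross there, disjoint from the other threads. Label its ends so that the boundary reads

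$$
A\;[\,A\;\bar A\;A\;\bar A\,]\;\bar A .
$$

With $k-1$ crosses the region has $k$ intervals. Each cross contributes two edges to the minimal cut, so $\mu(A)=2(k-1)$.

The four ends of the last cross form an interval of zero entropy. They therefore factor out as a pure state, and both factors again have the correct interval entropies. By induction, the state is a product over the crosses. Each contributes at most one bit to $S(A)$, so $S(A)\le k-1=\mu(A)-(k-1)$. ∎
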